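\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\NE}{\operatorname{NE}}
\newcommand{\lrd}{\operatorname{lrd}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\Onc}{\mathcal{O}^-_{nc}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{T}{Theorem}[section]
\newtheorem{Lemma}[T]{Lemma}
\theoremstyle{remark}
\newtheorem{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Explosion of smoothness without distortion estimates]{Explosion of smoothness for multimodal maps without distortion estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a topological conjugacy between two $C^r$ multimodal maps whose periodic points are all repelling. Alves, Pinheiro and Pinto showed that, if $h$ is $C^1$ at one nearby expanding point, then $h$ is a $C^r$ diffeomorphism in the punctured basin of a maximal renormalization domain. We give a short proof of their theorem that requires no bound on the distortion of iterates. It works for $r\ge2$, and it does not assume that $h$ preserves the order of the critical points.
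\end{abstract}

\maketitle

\section{Introduction}

A conjugacy between one-dimensional maps is often much more regular than it is assumed to be. M.~Shub and D.~Sullivan \cite{SS} showed that an absolutely continuous conjugacy between analytic expanding circle maps is analytic. M.~Martens and W.~de Melo \cite{MM} showed that a conjugacy between unimodal maps that preserves the multipliers of the periodic orbits is smooth on the attractor, when the attractor is a cycle of intervals.

Sometimes regularity at a single point is enough. P.~Tukia \cite{Tu} obtained results of this kind for M\"obius groups, Sullivan \cite{Su} for expanding circle maps, F.~Ferreira and A.~Pinto \cite{FP} for hyperbolic surface diffeomorphisms, and Y.~Jiang \cite{Ji} for quasi-hyperbolic maps with critical points. J.~Alves, V.~Pinheiro and A.~Pinto \cite{APP} treated general multimodal maps. Their proof, the only one we know, bounds the distortion of the iterates that carry small intervals near the given point $p$ onto a fixed interval $V$. For this it uses the negative Schwarzian theorem of S.~van Strien and E.~Vargas \cite{SV}, Ma\~n\'e's theorem and three nested nice sets. The conjugacy $h$ is then shown to be quasi-symmetric, then $C^{1+\alpha}$, and finally $C^r$ in some interval. Two successive analyses, one for each of two smoothness classes, locate the maximal domain of smoothness.

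In this paper we reprove the theorem of \cite{APP} without distortion bounds. We attach to each point $x$ a number $\Delta(x)\ge0$ that measures how far $h$ is from being affine at infinitesimal scales around $x$. Being infinitesimal, $\Delta$ is \emph{exactly} invariant under every diffeomorphic branch of an iterate, however large its distortion. It is also upper semicontinuous. So $\Delta(p)=0$ gives $\Delta=0$ throughout $V$, hence at a periodic point, and there linearization gives $C^r$ smoothness in one step. For the global part, we add to the set where $h$ is smooth the isolated precritical points of its complement. The periodic components of the resulting open set that contain critical points form the maximal renormalization domain. The only result we quote without proof is the absence of wandering intervals, which \cite{APP} also uses.

Several ideas are borrowed. The definitions, the use of ratio distortion and the plan of studying the largest set on which $h$ is smooth come from \cite{APP}. Blowing up a conjugacy at a repelling periodic point is classical; see \cite{Su}, \cite[Section~3]{JKPS} and \cite[Section~3]{APP}. An oscillation function that is both semicontinuous and invariant is a familiar device from proofs of the Gottschalk--Hedlund theorem \cite{GH}. The facts proved in the appendix are standard.

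\section{Explosion of smoothness}

We recall the setting of \cite{APP}. Fix a compact interval $I$ and $2\le r\le\infty$, not necessarily an integer. Intervals are non-degenerate, and $B_\delta(x)=(x-\delta,x+\delta)$. A $C^1$ map $f:I\to I$ is a \emph{$C^r$ multimodal map} if $f(\partial I)\subset\partial I$, the set $C_f$ of zeros of $f'$ is finite, $f$ is $C^r$ in $I\setminus C_f$, and every $c\in C_f$ is a non-flat turning point. The last condition means that $c\in\inter I$ and
\begin{equation}\label{nonflat}
f(c+x)=f(c)+\phi(|x|^\alpha)\quad\text{for small }x,
\end{equation}
where $\phi$ is a $C^r$ diffeomorphism fixing $0$ and $\alpha>1$ is the \emph{order} of $c$. The map is \emph{unimodal} if $C_f$ is a single point. A point is \emph{precritical} if its forward orbit meets $C_f$. If $f$ has neither periodic attractors nor neutral periodic points, then $|(f^n)'(q)|>1$ whenever $f^n(q)=q$ and $n\ge1$.

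\begin{Definition}[Expanding and nearby expanding points]\label{defNE}
A point $p\in I$ belongs to the \emph{nearby expanding set} $\NE(f)$ if there exist $\delta>0$, points $p_n\to p$, integers $k_n\to\infty$ and open intervals $V_n\ni p_n$ such that $f^{k_n}$ maps $V_n$ diffeomorphically onto $B_\delta(f^{k_n}(p_n))$. It belongs to the \emph{expanding set} $E(f)$ if one can take $p_n=p$ for all $n$.
\end{Definition}

A \emph{renormalization interval} is an open interval $L$ that contains a critical point and on whose closure some iterate is again multimodal, in the sense that
\begin{equation}\label{renorm}
f^n(\overline L)\subset\overline L\quad\text{and}\quad f^n(\partial L)\subset\partial L\quad\text{for some }n\ge1 .
\end{equation}
The interval $\inter I$ is one of them. A \emph{renormalization domain} $J$ is a union of renormalization intervals $J(c)\ni c$, indexed by a non-empty set of critical points. Its \emph{basin} is the open set $\cb(J)=\bigcup_{m\ge0}f^{-m}(J)$.

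\begin{Definition}[Punctures]
Let $L$ be a renormalization interval and $F=f^n|\overline L$, where $n$ is the least integer satisfying \eqref{renorm}. For a critical point $c\in L$ of $F$, put
$$
\Onc(c)=\{x\in L: F^j(x)=c\text{ and }(F^j)'(x)\ne0\text{ for some }j\ge0\}.
$$
The \emph{puncture set} $P(L)$ is the union of those sets $\Onc(c)$ that have no accumulation point in $L$. We write $P(I)$ for $P(\inter I)$. For a renormalization domain, $J\setminus P(J)$ denotes the union of the sets $J(c)\setminus P(J(c))$. The \emph{punctured basin} is
$$
\cb_P(J)=\{x\in I: f^m(x)\in J\setminus P(J)\text{ and }(f^m)'(x)\neq0\text{ for some }m\ge0\}.
$$
\end{Definition}

In \cite{APP} the integer $m$ is prescribed on each component of the basin, so the punctured basin defined there is contained in this one.

\begin{Definition}[$C^1$ at a point]
A homeomorphism $h:I\to I'$ is \emph{$C^1$ at $p$} if $(h(x)-h(y))/(x-y)$ has a finite non-zero limit as $x,y\to p$ with $x\ne y$.
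\end{Definition}

\begin{theorem}[Explosion of smoothness]\label{main}
Let $h$ be a topological conjugacy between $C^r$ multimodal maps $f:I\to I$ and $g:I'\to I'$, $r\ge2$, that have neither periodic attractors nor neutral periodic points. Suppose that $h$ is $C^1$ at some $p\in\NE(f)$. Then either
\begin{enumerate}
\item $h$ is a $C^r$ diffeomorphism in $I\setminus P(I)$; or
\item among the renormalization domains $J$ for which $h$ is a $C^r$ diffeomorphism in $J\setminus P(J)$ there is a unique maximal one, and for this domain
\begin{enumerate}
\item $h$ is a $C^r$ diffeomorphism in $\cb_P(J)$;
\item there is no open interval in $I\setminus\overline{\cb(J)}$ on which $h$ is $C^r$, or even $C^1$;
\item there is no point of $E(f)\cap\partial\cb(J)$ at which $h$ is $C^1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1]{APP}, without its assumptions that $r\ge3$ and that $h$ preserves the order of the critical points. We keep the two alternatives for ease of comparison. In fact (2) always holds, and (1) is the case in which $J=\inter I$ and $h$ is also smooth at the endpoints of $I$. The proof is completed in Section~\ref{secglobal}.

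\begin{corollary}[Unimodal maps]\label{uni}
In Theorem~\ref{main}, suppose that $f$ is unimodal. Then either $h$ is a $C^r$ diffeomorphism in $I$, or there is a unique maximal renormalization interval $J$ such that $h$ is a $C^r$ diffeomorphism in $\cb(J)$, and $h$ is $C^1$ at no point of $\partial\cb(J)$. The first case occurs whenever $h$ is $C^1$ at an endpoint of $I$.
\end{corollary}

\section{The defect of a conjugacy}

From now on $f$ and $g$ are as in Theorem~\ref{main}, and $h$ is a homeomorphism with $h\circ f=g\circ h$. It maps turning points to turning points, so $h(C_f)=C_g$. Let $R$ be the set of points that have a neighborhood in $I$ on which $h$ is a $C^r$ diffeomorphism. This set is open in $I$. In this section we introduce a function that detects the periodic points of $R$.

For $x<y<z$, the logarithmic ratio distortion of $h$ is
$$
\lrd_h(x,y,z)=\left|\log\frac{|h(z)-h(y)|}{|h(y)-h(x)|}-\log\frac{|z-y|}{|y-x|}\right| .
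$$

\begin{Definition}[Defect]
Let $\Delta_\ve(p)$ be the supremum of $\lrd_h(x,y,z)$ over the triples $x<y<z$ in $I\cap B_\ve(p)$ with $\bigl|\log\frac{z-y}{y-x}\bigr|<\ve$. The \emph{defect} of $h$ at $p$ is
$$\Delta(p)=\inf_{\ve>0}\Delta_\ve(p)\in[0,\infty].$$
\end{Definition}

In other words, $\Delta(p)$ is the upper limit of $\lrd_h(x,y,z)$ as $x,y,z\to p$ and $\frac{z-y}{y-x}\to1$. If $h$ is $C^1$ at $p$, then clearly $\Delta(p)=0$. Nothing else about the hypothesis of Theorem~\ref{main} will be used, so the theorem also holds when $h$ is only uniformly asymptotically affine at $p$ in the sense of \cite[Section~3]{APP}.

\begin{Lemma}[Semicontinuity and invariance]\label{inv}
\mbox{}
\begin{enumerate}
\item If $z_n\to p$, then $\limsup\Delta(z_n)\le\Delta(p)$.
\item The value $\Delta(p)$ is unaffected by $C^1$ changes of coordinates near $p$ and near $h(p)$.
\item If $(f^n)'(p)\ne0$, then $\Delta(f^n(p))=\Delta(p)$, and $f^n(p)\in R$ if and only if $p\in R$.
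\end{enumerate}
\end{Lemma}

\begin{proof}
If $|z-p|<\ve$, then $\Delta(z)\le\Delta_\ve(p)$. This gives (1).

By the mean value theorem, a $C^1$ diffeomorphism multiplies the ratio $|z-y|/|y-x|$ by a factor that tends to $1$ as $x,y,z$ tend to a common point. So a change of coordinates preserves the condition that this ratio tends to $1$, and it changes $\lrd_h$ by a term that tends to $0$. Reversing the order of a triple does not change $\lrd_h$. This gives (2).

If $(f^n)'(p)\neq0$, then $f^n$ is a $C^r$ diffeomorphism from a neighborhood of $p$ in $I$ onto a neighborhood of $f^n(p)$ in $I$; at the endpoints this uses $f(\partial I)\subset\partial I$. The same holds for $g^n$ at $h(p)$. Since $h=g^n\circ h\circ(f^n)^{-1}$ near $f^n(p)$, we get (3).
\end{proof}

\begin{Lemma}[Explosion at periodic points]\label{per}
If $q$ is periodic and $\Delta(q)=0$, then $q\in R$. Consequently, an open interval on which $\Delta=0$ contains a point of $R$ that is not precritical.
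\end{Lemma}

\begin{proof}
Let $m$ be twice the period of $q$. By Lemma~\ref{lin}, there are $C^r$ coordinates centered at $q$ and at $h(q)$ in which the local inverses of $f^m$ and $g^m$ are $t\mapsto\lambda t$ and $t\mapsto\mu t$, with $0<\lambda,\mu<1$. In these coordinates $h$ becomes a homeomorphism $H$ with $H(\lambda t)=\mu H(t)$, and its defect at $0$ vanishes. Hence, if $y$ is the midpoint of $x$ and $z$,
$$
\lrd_H(x,y,z)=\lrd_H(\lambda^nx,\lambda^ny,\lambda^nz)\longrightarrow0\quad\text{as }n\to\infty .
$$
So $H$ preserves midpoints. Being a homeomorphism, it is affine with non-zero slope, and $q\in R$.

By Lemma~\ref{rec}(2), any open interval contains a point $x$ such that $f^n(x)$ is periodic and $(f^n)'(x)\ne0$ for some $n$. Periodic orbits are repelling, so $x$ is not precritical. If $\Delta(x)=0$, then $x\in R$ by the first statement and Lemma~\ref{inv}(3).
\end{proof}

\section{Nearby expanding points}

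We now carry the vanishing of the defect from a nearby expanding point to a whole interval.

\begin{Lemma}[Explosion at nearby expanding points]\label{ne}
Suppose that $\Delta(p)=0$.
\begin{enumerate}
\item If $p\in\NE(f)$, then $R\ne\emptyset$.
\item If $p\in E(f)$, then $p\in R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $\delta,p_n,k_n,V_n$ as in Definition~\ref{defNE}. After passing to a subsequence, all the points $f^{k_n}(p_n)$ lie in one open interval $V$ of length $\delta/2$, and then $\overline V\subset f^{k_n}(V_n)$ for all $n$. By Lemma~\ref{dense}, $|V_n|\to0$. Given $z\in V$, let $z_n\in V_n$ satisfy $f^{k_n}(z_n)=z$. Then $z_n\to p$, and Lemma~\ref{inv} gives
$$
\Delta(z)=\limsup_{n\to\infty}\Delta(z_n)\le\Delta(p)=0 .
$$
Thus $\Delta=0$ on $V$, and (1) follows from Lemma~\ref{per}.

Now let $p_n=p$ for all $n$, and put $w=f^{k_1}(p)\in V$. The intervals $V_n$ shrink to $p$, so we can fix $n$ with $k_n>k_1$ and $f^{k_1}(V_n)\subset V$. The iterate $f^{k_n-k_1}$ maps $f^{k_1}(V_n)$ diffeomorphically onto an interval containing $\overline V$, so it has an inverse branch $\varphi:\overline V\to V$. By Lemma~\ref{dense}, the nested intervals $\varphi^j(\overline V)$ shrink to a point $q\in V$. This point is fixed by $\varphi$, hence periodic for $f$, and $q\in R$ by Lemma~\ref{per}. So $\varphi^j(w)\in R$ for large $j$. By Lemma~\ref{inv}(3), $w\in R$ and then $p\in R$.
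\end{proof}

\section{The maximal renormalization domain}\label{secglobal}

The rest of the proof is topological. We enlarge $R\cap\inter I$ slightly, so that it becomes backward invariant.

\begin{Definition}[Filled smooth set]
Let $W$ be the set of points $x\in\inter I$ such that either $x\in R$, or $x$ is precritical and is an isolated point of $I\setminus R$.
\end{Definition}

Every point of $W$ has a punctured neighborhood contained in $R$. In particular, $W$ is open.

\begin{Lemma}[Components of $W$]\label{comp}
We have $f^{-1}(W)\subset W$ and $f(W\setminus C_f)\subset W$. For each component $K$ of $W$ there is a component $f_*K$ with
\begin{equation}\label{star}
f(\overline K)\subset\overline{f_*K}\quad\text{and}\quad f(\partial K)\subset\partial(f_*K).
\end{equation}
Moreover, for some $k\ge0$ the component $f_*^kK$ is periodic under $f_*$ and contains a critical point.
\end{Lemma}

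\begin{proof}
Near a point $x\notin C_f$, the map $f$ is a diffeomorphism that preserves, in both directions, membership in $R$, membership in $\inter I$ and being precritical. So $x\in W$ if and only if $f(x)\in W$. If $x\in C_f$ and $f(x)\in W$, then every $y\ne x$ close to $x$ is non-critical and has $f(y)\in R$. Hence $y\in R$, and so $x\in W$. This proves the two inclusions.

By Lemma~\ref{cross}, the interval $\inter f(K)$ lies in $f(K\setminus C_f)\subset W$. Let $f_*K$ be the component that contains it. The endpoints of $K$ are outside $W$, so their images are too, and \eqref{star} follows. By induction, $\inter f^n(K)\subset f_*^nK$ for all $n$. Lemma~\ref{rec}(1) now gives $k<l$ and a critical point that lies in both $f_*^kK$ and $f_*^lK$. These two components therefore coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove (2). By Lemma~\ref{ne}(1), $W\neq\emptyset$. Let $J$ be the union of the components of $W$ that are periodic under $f_*$ and contain a critical point. By Lemma~\ref{comp}, there is at least one such component and each is a renormalization interval. So $J$ is a renormalization domain.

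\smallskip
\emph{Smoothness in $J\setminus P(J)$.} Let $K$ be a component of $J$, let $F$ be the iterate that defines $P(K)$, and let $x\in K\setminus R$. Since $x$ is precritical, there is a least $j\ge0$ such that $c=F^j(x)$ is a critical point of $F$. As $(F^j)'(x)\ne0$, we have $c\in K$ and $x\in\Onc(c)$. By Lemma~\ref{inv}(3), $c\notin R$, and so the whole set $\Onc(c)$ is disjoint from $R$. It therefore has no accumulation point in $K\subset W$, and $x\in P(K)$. Thus $J\setminus P(J)\subset R$, and (a) follows from Lemma~\ref{inv}(3).

\smallskip
\emph{Maximality.} Let $L$ be any renormalization interval with $L\setminus P(L)\subset R$. The set $P(L)$ consists of precritical points, and it is a finite union of sets with no accumulation point in $L$. Hence $L$ lies in a component $K$ of $W$. For $n$ as in \eqref{renorm}, the interval $\inter f^n(L)$ lies in both $K$ and $f_*^nK$. So $K$ is periodic and contains a critical point, and $L\subset J$. Thus $J$ contains every renormalization domain $J'$ with $J'\setminus P(J')\subset R$, and it is the unique maximal one.

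\smallskip
\emph{Statements \textup{(b)} and \textup{(c)}.} We first note that
\begin{equation}\label{basin}
\text{every non-precritical point $x\in R\cap\inter I$ belongs to $\cb(J)$.}
\end{equation}
Indeed, $x$ lies in a component $K$ of $W$. By Lemma~\ref{comp} its orbit stays in $W$, so $f^k(x)\in f_*^kK$ for all $k$, and one of these components is contained in $J$.

If $h$ is $C^1$ on an open interval, then $h'\neq0$, and so $\Delta=0$, on a subinterval. By Lemma~\ref{per} and \eqref{basin}, this subinterval meets $\cb(J)$. This proves (b).

A point $x\in E(f)$ lies in $\inter I$ and is not precritical. If $h$ is $C^1$ at $x$, then $x\in R$ by Lemma~\ref{ne}(2). By \eqref{basin}, $x$ belongs to the open set $\cb(J)$, and so not to its boundary. This proves (c).
\end{proof}

\begin{Remark}
With Definition~\ref{defNE}, the endpoints of $I$ are not expanding points. They become so if open intervals, balls and the boundary of the basin are taken relative to $I$. The proof works with this convention too, once the condition $x\in\inter I$ is dropped from the definition of $W$ and from \eqref{basin}. An endpoint of a component that lies in $\partial I$ is still mapped to an endpoint, because $f(\partial I)\subset\partial I$. Alternative (1) is then the case $J=I$.
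\end{Remark}

\section{Unimodal maps}

In this section we deduce Corollary~\ref{uni}.

\begin{proof}[Proof of Corollary~\ref{uni}]
Let $I=[a,b]$. We may assume that the critical point $c$ is a maximum, so that $f(a)=f(b)=a$. Suppose first that $h$ is $C^1$ at an endpoint. Then $\Delta(a)=0$, and $a\in R$ by Lemma~\ref{per}. We have $f(x)>x$ on $(a,c]$, since the first fixed point in this interval would not be repelling. So the inverse of $f|[a,c)$ maps $[a,f(c))$ into itself, and all its orbits converge to $a$. By Lemma~\ref{inv}(3), $[a,f(c))\subset R$. This interval contains $c$, and it contains $f(x)$ for every $x\ne c$. Hence $R=I$.

Now suppose that $R\neq I$. The domain $J$ constructed in Section~\ref{secglobal} is a single interval. The other components in its cycle do not contain $c$, so its return map is unimodal. By Lemma~\ref{dense}, $R$ contains a precritical point. By Lemma~\ref{inv}(3) it then contains $c$, and hence all precritical points. So $\cb(J)\subset W\subset R$, and $J$ is the largest renormalization interval whose basin lies in $R$.

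By the first paragraph and Theorem~\ref{main}, it remains to show that every $x\in\partial\cb(J)\cap\inter I$ belongs to $E(f)$. The orbit of $x$ avoids $J$. Let $J^\pm$ be the two components of $J\setminus\{c\}$. Choose $N$ such that $f^N$ has a critical point in each of them, and let $\delta=\min_{\pm,\,0\le j\le N}|f^j(J^\pm)|$. Let $T_k\ni x$ be the largest open interval in which $f^k$ has no critical point. These intervals shrink to $x$. So, for large $k$, each endpoint $e$ of $T_k$ satisfies $f^i(e)=c$ for some $i<k$. The image under $f^i$ of the open interval between $x$ and $e$ contains $J^+$ or $J^-$. This forces $k-i<N$, and hence $|f^k(e)-f^k(x)|\ge\delta$. Thus $f^k(T_k)\supset B_\delta(f^k(x))$ for large $k$, and $x\in E(f)$.
\end{proof}

\appendix

\section{Basic facts on multimodal maps}

Here $f$ is as in Theorem~\ref{main}. The following theorem is proved in \cite{MMS} and \cite[Chapter~IV]{MS}; see \cite{SV} for a version covering all orders $\alpha>1$.

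\begin{T}[No wandering intervals]\label{wander}
Let $F:I\to I$ be $C^2$ outside a finite set of critical points. Suppose that near each critical point $c$ one has $F=F(c)\pm|\psi|^\alpha$, where $\alpha>1$ and $\psi$ is a $C^2$ diffeomorphism with $\psi(c)=0$. If the iterates of an interval are pairwise disjoint, then the orbits of its points converge to a periodic orbit.
\end{T}

This applies to $f$. In \eqref{nonflat}, write $\phi(t)=t\theta(t)$ and $t=|x|^\alpha$, and put $\psi(c+x)=x|\theta(t)|^{1/\alpha}$. Then $\psi'(c+x)=|\phi'(t)|\,|\theta(t)|^{1/\alpha-1}$ is a positive $C^1$ function of $x$.

\begin{Lemma}[Density of precritical points]\label{dense}
Precritical points are dense in $I$. Consequently, if $k_n\to\infty$ and $f^{k_n}$ has no critical point in the interval $V_n$, then $|V_n|\to0$.
\end{Lemma}

\begin{proof}
Periodic orbits are repelling, so there are countably many of them, and an orbit that converges to one must land on it. As $f$ is finite-to-one, only countably many points have such orbits.

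Suppose that an interval $A$ has no precritical point. By Theorem~\ref{wander}, $f^k(A)$ meets $f^{k+m}(A)$ for some $k\ge0$ and $m\ge1$. Then $\bigcup_{j\ge0}f^{k+jm}(A)$ is an interval that $f^{2m}$ maps increasingly into itself. The orbits of all its points converge to periodic orbits, a contradiction.

If $|V_n|\not\to0$, then infinitely many $V_n$ contain a common interval, which has no precritical point.
\end{proof}

\begin{Lemma}[Non-critical preimages]\label{cross}
If $A$ is an interval and $y\in\inter f^n(A)$, then there is $x\in A$ with $f^n(x)=y$ and $(f^n)'(x)\ne0$.
\end{Lemma}

\begin{proof}
The function $f^n-y$ takes both signs in $A$ and has finitely many zeros, so it changes sign at one of them. That zero is not critical, because the critical points of $f^n$, like those of $f$, are local extrema.
\end{proof}

\begin{Lemma}[Recurrence of intervals]\label{rec}
Let $A\subset I$ be an open interval.
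\begin{enumerate}
\item There are $k<l$ such that $\inter f^k(A)\cap\inter f^l(A)$ contains a critical point.
\item There are $x\in A$ and $n\ge0$ such that $f^n(x)$ is periodic and $(f^n)'(x)\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For every $N$, the interval $\inter f^N(A)$ contains a precritical point. Following this point to its first visit to $C_f$, we find $k\ge N$ such that $\inter f^k(A)$ meets $C_f$. Since $C_f$ is finite, (1) follows.

Put $F=f^{l-k}$ and $A_j=F^j(f^k(A))$. The intersection $A_j\cap A_{j+1}$ contains the interval $F^j(A_0\cap A_1)$. So $\bigcup_{j\ge0}\inter A_j$ is an open interval $(a,b)$, and $F([a,b])\subset[a,b]$. If $F$ had no fixed point in $(a,b)$, we would have, say, $a\le F(x)<x$ throughout $(a,b)$. Then $F(a)=a$ and $0\le F'(a)\le1$, which is excluded. So some $\inter A_j$ contains a periodic point, and Lemma~\ref{cross} gives (2).
\end{proof}

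The last lemma is the linearization theorem of Koenigs and Sternberg \cite{St}. We include the usual proof, since we need it without loss of derivatives.

\begin{Lemma}[Linearization]\label{lin}
Let $\varphi$ be a $C^r$ map, $r\ge2$, defined in a one-sided or two-sided neighborhood of $0$, with $\varphi(0)=0$ and $\lambda=\varphi'(0)\in(0,1)$. There is a $C^r$ diffeomorphism $\Phi$ near $0$ with $\Phi(0)=0$ and $\Phi\circ\varphi=\lambda\Phi$.
\end{Lemma}

\begin{proof}
Let $r<\infty$. After a linear change of coordinates, $\varphi$ is defined on $[0,1]$ or $[-1,1]$ and is as $C^r$-close to $t\mapsto\lambda t$ as we wish. Consider the Banach space of $C^{r-1}$ functions $u$ with $u(0)=0$, normed by $\|u'\|_{C^{r-2}}$. Since $(u\circ\varphi)'=\varphi'\cdot u'\circ\varphi$, the operator $u\mapsto u\circ\varphi$ has norm at most $\lambda+o(1)<1$ on this space. So, with $v=\log(\varphi'/\lambda)$, the series $u=\sum_{n\ge0}v\circ\varphi^n$ converges in it, and $u=v+u\circ\varphi$. The map $\Phi(t)=\int_0^te^{u}$ is as required.

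The series does not depend on $r$. If $r=\infty$, then $\Phi$ has each finite degree of smoothness near $0$, and the identity $\Phi=\lambda^{-n}\Phi\circ\varphi^n$ extends this to a fixed neighborhood.
\end{proof}

\end{document}
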